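# A short proof of the classification of quartic integral polynomial Pell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scherr and Thompson classified the monic quartics $d\in\mathbb Z[x]$ for which $f^2-dg^2=1$ has a nontrivial solution in $\mathbb Z[x]$. Their proof uses Mazur's torsion theorem, Kubert's parametrizations and a computer search. We give a short proof by hand, using only the integrality of $2P,\dots,5P$ for one torsion point $P$ on a cubic curve.

## 1. Introduction

Call $d\in\mathbb Z[x]$ *Pellian* if $f^2-dg^2=1$ for some $f,g\in\mathbb Z[x]$ with $g\ne0$. Call two polynomials *equivalent* if they differ by a substitution $x\mapsto\pm x+c$ with $c\in\mathbb Z$. Equivalence preserves the property of being Pellian. Continued fractions are taken in $\mathbb Q((1/x))$.

Nathanson [N] showed that $x^2+k$ is Pellian exactly when $k=\pm1,\pm2$. Webb and Yokota [WY] treated the case in which the continued fraction of $\sqrt d$ has period at most 2. Yokota [Y] showed that no Pellian monic quartic has period 4, and asked about longer periods. Scherr and Thompson [ST] answered his question.

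**Theorem 1 (Scherr–Thompson).** *Let $d\in\mathbb Z[x]$ be a monic square-free quartic such that the continued fraction of $\sqrt d$ is periodic with period at least 4. Then $d$ is Pellian if and only if it is equivalent to*
$$d_0=(x^2-2)(x^2+2x-5).$$

To my knowledge, the proof in [ST] is the only previous one. A solution of the Pell equation gives a rational torsion point on an elliptic curve. Mazur's theorem leaves eight orders to consider, and Kubert's tables give a two-parameter family of quartics for each. Integrality conditions reduce each family to a finite search, which is carried out in Sage.

**What is new.** The contribution here is the proof. It needs no bound on the torsion order, no parametrizations, no computer, and none of the results just quoted. Write $d=A^2+rx+s$ with $A$ monic and quadratic. We show that $A,r,s$ are integral, that $\gcd(r,s)\le2$, and that every nonzero abscissa of a multiple of the torsion point divides $2r$. These facts quickly force $d$ to be equivalent to $d_0$.

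Section 2 is the whole proof of Theorem 1. Section 3 treats the remaining monic quartics, including the second theorem of [ST].

The link with torsion points is classical; see Adams and Razar [AR]. The form in which we write $d$ and the cubic model are essentially those of van der Poorten [vdP], who also studies related recurrences.

We use the basic theory of cubic curves, including the fact that the points of a principal divisor sum to $O$ [S, Cor. III.3.5]. The only arithmetic input is the following elementary theorem [SiT, §2.4]. Its proof is recalled in the appendix.

**Nagell–Lutz theorem.** *On a nonsingular curve $Y^2=X^3+c_2X^2+c_1X+c_0$ with $c_i\in\mathbb Z$, every rational torsion point other than $O$ has integer coordinates.*

## 2. Proof of Theorem 1

Every monic quartic $d\in\mathbb Z[x]$ can be written uniquely as
$$d=A^2+R,\qquad A=x^2+\alpha x+\beta,\qquad R=rx+s,$$
with $\alpha,\beta,r,s\in\mathbb Q$. Comparing coefficients gives
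$$2\alpha,\quad \alpha^2+2\beta,\quad 2\alpha\beta+r,\quad \beta^2+s\ \in\ \mathbb Z. \tag{1}$$

Suppose $R$ divides $A$ in $\mathbb Q[x]$. Since $\sqrt d-A$ has negative degree, the identities
$$\frac1{\sqrt d-A}=\frac{2A}R+\frac{\sqrt d-A}R,\qquad \frac R{\sqrt d-A}=2A+(\sqrt d-A)$$
give $\sqrt d=[A;\overline{2A/R,\,2A}]$, which has period at most 2. So Theorem 1 follows from the next statement.

**Theorem 1′.** *Let $d\in\mathbb Z[x]$ be a monic square-free quartic with $R\nmid A$ in $\mathbb Q[x]$. Then $d$ is Pellian if and only if it is equivalent to $d_0$.*

For the "if" direction, expand to check that
$$(x^2-2)(x+3)^2-1=(x^2+2x-5)(x+2)^2+1=x^4+6x^3+7x^2-12x-19.$$
Calling this polynomial $f$, we get $(f+1)(f-1)=d_0\,(x+2)^2(x+3)^2$. Hence $d_0$ is Pellian. The rest of this section proves the converse.

### The content of $R$

The *content* of an integer polynomial is the gcd of its coefficients. For a prime $p$, let $\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. The first lemma holds in every even degree.

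**Lemma 1.** *Let $d=A^2+R$ be Pellian, where $A\in\mathbb Z_{(p)}[x]$ is monic and nonconstant and $\deg R<\deg A$. Then $R\notin2p\,\mathbb Z_{(p)}[x]$. In particular, if $A\in\mathbb Z[x]$, then $R$ has content 1 or 2.*

*Proof.* Suppose $R\in2p\,\mathbb Z_{(p)}[x]$. Then $R/4\in\mathbb Z_{(p)}[x]$, whether or not $p=2$. Since $A$ is monic and $\sqrt{1+4z}\in\mathbb Z[[z]]$, the series $\sqrt d=A\sqrt{1+R/A^2}$ lies in $\mathbb Z_{(p)}((1/x))$.

Let $f^2-dg^2=1$ with $f,g\in\mathbb Z[x]$ and $g\neq0$. Then $f$ is nonconstant, and after a change of sign $f$ and $g$ have the same leading coefficient $c$. The series $f+g\sqrt d$ is a unit of $\mathbb Z_{(p)}((1/x))$, so its leading coefficient $2c$ is prime to $p$. Thus $2f$ is nonconstant modulo $p$.

On the other hand, $(f+gA)(f-gA)=1$ in $\mathbb F_p[x]$. So both factors are constant modulo $p$, and so is their sum $2f$. This is a contradiction. ∎

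### The cubic curve

In Lemmas 2–4 we assume:

> **(H)** $d\in\mathbb Z[x]$ is a monic square-free quartic with $r\ne0$, and $f^2-dg^2=1$ for some $f,g\in\mathbb Q[x]$ with $g\ne0$.

Put
$$w=-s/r,\qquad a=A'(w)=2w+\alpha,\qquad b=4A(w),\qquad t=x-w.$$
Then $A=t^2+at+b/4$ and $R=rt$, and
$$a^2-b=\alpha^2-4\beta,\qquad 2ar=2\alpha r-4s. \tag{2}$$
Consider the curve
$$E:\quad Y^2=X^2(X-b)+(aX+r)^2=X^3+(a^2-b)X^2+2arX+r^2$$
and its point $P=(0,r)$.

**Lemma 2.** *The curve $E$ is nonsingular, $P$ is a torsion point, and $X(2P)=b$.*

*Proof.* Substitute $Y=(2t+a)X+r$ into the equation of $E$ and divide by $X$. The result is $X^2-4AX-4R=0$, that is, $(X/2-A)^2=d$. Hence
$$t=\frac{Y-aX-r}{2X}=\frac{X(X-b)}{2(Y+aX+r)},\qquad x=t+w,\qquad y=\frac X2-A(x)$$
define a birational map from $E$ to the curve $y^2=d(x)$. That curve has genus one because $d$ is square-free, so $E$ is nonsingular.

The two expressions for $t$ show that $x$ and $y$ are regular on $E$ outside $\{O,-P\}$. The nonconstant function $f+gy$ has inverse $f-gy$, so it has no zeros or poles outside this set. Its divisor is therefore $n[-P]-n[O]$ with $n\ne0$, and so $nP=O$.

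Finally, the line $Y=aX+r$ meets $E$ where $X^2(X-b)=0$. So it is the tangent at $P$, and $X(2P)=b$. ∎

**Lemma 3.** *We have $A,R\in\mathbb Z[x]$ and $2w,a,b\in\mathbb Z$.*

*Proof.* Note that a rational number $z$ with $2z^2\in\mathbb Z$ is an integer.

First suppose $\alpha\in\mathbb Z$. Then $2\beta,r,4s\in\mathbb Z$ by (1), so $E$ has integer coefficients by (2). Nagell–Lutz applied to $2P$ gives $b\in\mathbb Z$. Then $a^2\in\mathbb Z$ by (2), so $a$ and $2w=a-\alpha$ are integers. Hence $2s=-2wr\in\mathbb Z$, and (1) gives $2\beta^2\in\mathbb Z$. Thus $\beta\in\mathbb Z$, and $A$ and $R=d-A^2$ lie in $\mathbb Z[x]$.

It remains to show that $\alpha\in\mathbb Z$ always holds. The polynomial
$$16\,d(x/2)=(x^2+2\alpha x+4\beta)^2+8rx+16s$$
also satisfies (H), and $2\alpha\in\mathbb Z$. The case just proved therefore gives $4\beta\in\mathbb Z$. Then $2\alpha^2\in\mathbb Z$ by (1), so $\alpha\in\mathbb Z$. ∎

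Thus $E$ has integer coefficients. By Nagell–Lutz, $X_k:=X(kP)$ is an integer whenever $kP\ne O$. We know that $X_1=0$ and $X_2=b$.

**Lemma 4.** *Suppose $kP\ne O$ and $X_k\ne0$, and put $q_k=2r/X_k$. Then $(k\pm1)P\neq O$ and*
$$X_{k+1}+X_{k-1}=q_k(q_k+2a). \tag{3}$$
*Moreover $q_k\in\mathbb Z$, that is, $X_k$ divides $2r$.*

*Proof.* Write $kP=(X,Y)$. Since $X\ne0$, we have $kP\ne\pm P$, and the addition law gives
$$X_{k\pm1}=\Big(\frac{Y\mp r}{X}\Big)^2-(a^2-b)-X.$$
Adding these two values and using the equation of $E$ gives $(4arX+4r^2)/X^2$, which is (3). By (3), the rational number $q_k$ is a root of a monic integer quadratic, so it is an integer. ∎

### End of the proof

Let $d$ be square-free and Pellian, with $R\nmid A$. Then $R$ is neither zero nor a nonzero constant, so $r\neq0$ and (H) holds. Also $b=4A(w)\ne0$. Replacing $x$ by $-x$ if necessary, assume $r>0$.

By Lemmas 3 and 1, $2w$ is an integer and $R=r(x-w)$ has content 1 or 2. By Lemma 4,
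$$b\mid 2r,\qquad X_3=q_2(q_2+2a).$$

**Case 1: $2w$ is even.** The content of $R$ is $r$, so $r\le2$. Since $b=4A(w)$ is a multiple of 4 dividing $2r$, we get $r=2$ and $q_2=\pm1$.

Then $X_3$ is odd, and it divides 4 by Lemma 4. So $X_3=\pm1$ and $q_3=\pm4$. From $q_2b=2r=q_3X_3$ we get $b=q_3(q_2+2a)$. Now (3) gives
$$X_4=q_3(q_3+2a)-b=q_3(q_3-q_2)\in\{12,20\}.$$
Neither value divides $2r=4$, contradicting Lemma 4.

**Case 2: $2w$ is odd.** Since $rw=-s$ is an integer, $r$ is even. The content of $R=\frac r2(2x-2w)$ is $r/2$, so $r\in\{2,4\}$. The integer $b=(2w)^2+2\alpha(2w)+4\beta$ is odd and divides $2r$. Hence $b=\pm1$ and $q_2=\pm2r$.

Then $X_3=q_2(q_2+2a)$ is a multiple of $4r$, so Lemma 4 forces $X_3=0$. Thus $a=-r/b$ is even and $\alpha=a-2w$ is odd. By (2), $b\equiv-1\pmod4$. Therefore $b=-1$ and $a=r$, and
$$d=\Big(t^2+rt-\tfrac14\Big)^2+rt=\Big(t^2+(r-1)t+\tfrac14\Big)\Big(t^2+(r+1)t+\tfrac14\Big).$$
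If $r=2$, the first factor is a square, which is excluded. So $r=4$. After an integer translation of $x$ we have $t=x-\frac32$, and the two factors become $x^2-2$ and $x^2+2x-5$.

This proves Theorem 1′, and with it Theorem 1. ∎

## 3. The remaining monic quartics

This section is not needed for Theorem 1. It recovers the rest of the known classification. Part (a) below is the case of Webb and Yokota [WY], and part (b) is [ST, Theorem 1.2].

**Theorem 2.** *Let $d\in\mathbb Z[x]$ be a monic quartic, and let $k$ range over $\{\pm1,\pm2\}$.*

*(a) If $d$ is square-free and $R\mid A$, then $d$ is Pellian if and only if it has one of the forms $C^2+k$, $C^2+C$ or $C^2+k(x-w)$. Here $C\in\mathbb Z[x]$ is a monic quadratic, and in the last form $w$ is an integer root of $C$.*

*(b) If $d$ is not square-free, then $d$ is Pellian if and only if it is equivalent to $x^2(x^2+k)$ or $x^2(x^2-2x-1)$.*

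*Proof.* We first record a consequence of Lemma 1. Let $B\in\mathbb Z[x]$ be monic and nonconstant, and let $m,n\in\mathbb Z$. Then
$$B^2+mB+n\text{ is Pellian}\quad\Longrightarrow\quad \Delta:=m^2-4n\in\{1,\pm4,\pm8\}. \tag{4}$$
Indeed, apply Lemma 1 to $(B+m/2)^2-\Delta/4$. If $m$ is even, it gives $\Delta/4\in\{\pm1,\pm2\}$. If $m$ is odd, it shows that $\Delta$ has no odd prime factor. As $\Delta\equiv1\pmod4$ in that case, $\Delta=1$.

(a) Let $d$ be Pellian. If $r\ne0$, then $A,R\in\mathbb Z[x]$ by Lemma 3. The rational root $w$ of $A$ is then an integer, and $|r|\le2$ by Lemma 1. This is the third form.

If $r=0$, then $\alpha$ is a root of $z^3-(\alpha^2+2\beta)z+2\alpha\beta$, which lies in $\mathbb Z[z]$ by (1). So $\alpha$ and $2\beta$ are integers. Applying (4) with $B=x^2+\alpha x$, $m=2\beta$ and $n=\beta^2+s$ gives one of the first two forms.

Conversely, $(f,g)=(1+2A^2/R,\ 2A/R)$ solves the Pell equation and has integer coefficients for each of the three forms. For the second form, $A=C+\frac12$ and $R=-\frac14$.

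(b) Let $d$ be Pellian. It is not a square $h^2$ in $\mathbb C[x]$, since then $f\pm gh$ would both be constant. So $d$ has exactly one multiple root, which must be rational and hence an integer. After a translation, $d=x^2D$ with $D=x^2+mx+n\in\mathbb Z[x]$. Then $f^2-DG^2=1$ with $G=xg$, so (4) applies to $D$.

Substitute $2x+m=\frac12\sqrt\Delta\,(z+z^{-1})$. Then $D=\delta^2$, where $\delta=\frac14\sqrt\Delta\,(z-z^{-1})$. The elements $f\pm G\delta$ are units of $\mathbb C[z,z^{-1}]$, exchanged by $z\mapsto z^{-1}$. So they equal $cz^{\pm j}$ for some $c\ne0$ and $j\ne0$.

Thus $G$ is a nonzero constant times $(z^j-z^{-j})/(z-z^{-1})$, which vanishes only at roots of unity other than $\pm1$. Since $G$ vanishes at $x=0$, the number $m/\sqrt\Delta$ is real and lies in $(-1,1)$. Hence $m=0$ or $0<m^2<\Delta$.

By (4), the first case gives $n\in\{\pm1,\pm2\}$. In the second case $\Delta\in\{4,8\}$, so $m$ is even, which forces $\Delta=8$, $m=\pm2$ and $n=-1$. Up to equivalence, these are the listed polynomials.

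Conversely, for $x^2(x^2+k)$ take $f=1+2x^2/k$ and $g=2/k$. For $x^2(x^2-2x-1)$ take $f=2x^2(x-2)^2-1$ and $g=2(x-1)(x-2)$. ∎

## Appendix. Proof of the Nagell–Lutz theorem

This is the standard argument, as in [SiT, §2.4]. Fix a prime $p$, with valuation $v$. In the projective chart $z=X/Y$, $u=1/Y$, the curve is
$$u=z^3+c_2z^2u+c_1zu^2+c_0u^3.$$
Here $O=(0,0)$, and negation is $(z,u)\mapsto(-z,-u)$. For $k\ge1$, let $G_k$ be the set of rational points with $v(z)\ge k$ and $v(u)\ge3k$.

A rational point $(X,Y)$ that is not $p$-integral has $v(X)=-2k$ and $v(Y)=-3k$ for some $k\ge1$, so $v(z)=k$ and $v(u)=3k$. These points are exactly the elements of $G_1\setminus\{O\}$.

Take two points of $G_k$. Subtracting their equations, or differentiating if they coincide, shows that the line through them is $u=\lambda z+\mu$ with $v(\lambda)\ge2k$. Hence $v(\mu)\ge3k$. Substituting the line into the curve gives a cubic in $z$ whose leading coefficient is a $p$-adic unit and whose next coefficient is $\mu(c_2+2c_1\lambda+3c_0\lambda^2)$. Its three roots therefore sum to $0$ modulo $p^{3k}$. It follows that $G_k$ is a subgroup on which $z\bmod p^{3k}$ is additive.

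If $G_1$ contained a nonzero torsion point, it would contain a point $(z,u)$ of prime order $\ell$. This point lies in $G_k$ for $k=v(z)$, and additivity gives $v(\ell z)\ge3k$. Then $v(\ell)\ge2k\ge2$, which is impossible. ∎
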